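# A short proof that minimizing a rectilinear polygon with a given angle sequence is NP-hard

Claude

*Autonomous unpublished manuscript*

**Abstract.** Evans, Fleszar, Kindermann, Saeedi, Shin and Wolff proved that it is NP-hard to realize a given sequence of left and right turns by a simple grid polygon of minimum bounding box, minimum area, or minimum perimeter. We give a short, self-contained proof of all three statements. It rests on one observation: in a low box, two tall staircases can nest if they slope the same way, but must stand side by side if they do not. Minimizing the width therefore amounts to finding a shortest common supersequence of binary strings.

## 1. Introduction

All paths and polygons in this paper have integer vertices and alternately horizontal and vertical edges. They are *simple*: they neither cross nor touch themselves. A polygon *realizes* a word over $\{L,R\}$ if a counterclockwise walk around it makes exactly this sequence of left and right turns.

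**Theorem** (Evans et al. [1]). *Given a word over $\{L,R\}$, it is NP-hard to minimize each of the following over all polygons that realize it:*

*(a) the area of the bounding box; (b) the area; (c) the perimeter.*

**Previous work.** Patrignani [2] proved that it is NP-hard to minimize the bounding box of an orthogonal drawing of a planar graph with prescribed shape. The theorem extends this to a single cycle and answers a question of his. The proof in [1] is the only one I know of, and it is the one cited in later work [3, 4].

That proof uses two reductions and fifteen lemmas. The first reduction encodes 3-Partition as a packing of spirals into a rectangle, and counts grid points to show that the spirals are almost tight and almost disjoint. The second wraps the result in two more spirals. It determines their edge lengths to within one unit and shows by induction that they interleave. (The paper [1] also gives algorithms for monotone polygons, which we do not discuss.)

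**What is new.** We prove the full theorem with three lemmas and use no result of [1]. There are three simplifications.

1. The instance is encoded by a stack of $x$-monotone paths. A solution is read off from the fact that a rising and a falling staircase cannot cross.
2. For (b) and (c) we put a copy of this construction at *each* end of a spiral, so it does not matter which way the spiral winds. A turning-number argument shows that it traps one of the copies.
3. The gap between yes- and no-instances dwarfs all error terms, so no drawing needs to be tight.

Three ideas are borrowed from [1]: zigzags that force a minimum width, a spiral that converts box size into perimeter, and bounding area from below by perimeter.

**Tools.** The *net turn* of a walk is its number of left turns minus its number of right turns. The *heading* of an edge of a path is the net turn before that edge. We use three classical facts.

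* A polygon has net turn $4$ when traversed counterclockwise and $-4$ when traversed clockwise.
* By Pick's theorem, a polygon with $I$ interior grid points has area $I+\mathrm{perimeter}/2-1$. Hence
$$\mathrm{perimeter}\le 2\cdot\mathrm{area}+2. \tag{1}$$
* Given binary strings and an integer $T$, it is NP-hard to decide whether some string of length $T$ contains them all as subsequences (Räihä and Ukkonen [5]). The appendix gives a short proof.

## 2. The construction

Let $s_1,\dots,s_{m-1}$ and $T$ be an instance of the supersequence problem, and let $N$ be the total length of the strings. We may assume that the strings are nonempty, that $m$ is even (repeat a string if necessary), and that $1\le T\le N$.

Let $K=(2N)^C$, where $C$ is a sufficiently large absolute integer constant, and put
$$d=K^2,\qquad c=3T+4,\qquad H=cd,\qquad W=T(H+d)+d,\qquad p=W/d .$$
The value of $c$ is chosen so that
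$$W+d=(T+1)(H-2d). \tag{2}$$
The notation $O^*(\cdot)$ hides factors bounded by a fixed polynomial in $N$ that does not depend on $C$. Thus $m,c,p=O^*(1)$ and $W,H=O^*(d)$. For large $C$, every $O^*(d)$ error term below is smaller than $Kd/2$.

A *strand* is an $x$-monotone path that begins and ends with a horizontal edge. Its *profile* lists its vertical edges from left to right as $U$ (up) or $D$ (down). We build profiles from three blocks:
$$X_1=U^H\ \text{(rising staircase)},\qquad X_0=D^H\ \text{(falling staircase)},\qquad F=(UD)^{d/2}\ \text{(filler)}.$$
If $s_i=b_1b_2\cdots b_r$, then strand $i$ has profile
$$F\,X_{b_1}\,F\,X_{b_2}\,F\cdots X_{b_r}\,F .$$
Strand $m$, the *ruler*, has profile $F^p$. It has $W+1$ horizontal edges.

Join the strands into one path as follows. Traverse strand 1 from left to right, go north along one edge, traverse strand 2 from right to left, go north along one edge, and so on. After traversing strand $m$ from right to left, finish with one edge south and one edge west.

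This prescribes the direction of every edge, and so defines a word $Q$ over $\{L,R\}$, computable in polynomial time. A *drawing of $Q$* is any path with these turns, rotated so that its first edge points east. Its eastward edges have heading $0$ and its westward edges have heading $2$. All headings therefore lie between $-1$ and $3$, so
$$\text{any two headings in a drawing of $Q$ differ by at most }4. \tag{3}$$

We use the word $QLL$ for part (a), and the word $Q\,L^K\,Q\,R^K$ for parts (b) and (c).

## 3. The bounding box

**Lemma 1.** *Every drawing of $Q$ has width at least $W$ and height at least $H$. If some drawing has width at most $W+d$ and height at most $H+d$, then the instance is a yes-instance.*

*Proof.* The ruler forces width at least $W$, and any staircase forces height at least $H$.

Now take a drawing inside $[0,W+d]\times[0,H+d]$. Regard a staircase as the subpath from its first to its last vertical edge. If its vertical edges have abscissas $x_1<\dots<x_H$, call the open interval $(x_d,\,x_{H-d+1})$ its *core*.

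We claim that a rising staircase $A$ and a falling staircase $B$ have disjoint cores. Suppose that $x$ lies in both cores. Let $[\alpha,\beta]$ be the intersection of the $x$-ranges of $A$ and $B$, so that $\alpha<x<\beta$. Each staircase has at least $d$ vertical edges to the left of $x$. Hence, to the right of $x$, all points of $A$ have height at least $d$, and all points of $B$ have height at most $H$.

One of the two staircases has its right end at abscissa $\beta$. If it is $A$, that endpoint has height at least $H$. If it is $B$, that endpoint has height at most $d$. In either case $A$ is not strictly below $B$ at $\beta$. By the mirror-image argument, $B$ is not strictly below $A$ at $\alpha$. But of two disjoint $x$-monotone paths, one is strictly below the other throughout their common $x$-range. This contradiction proves the claim.

Put $\lambda=H-2d$. Every core is longer than $\lambda$, and by (2) it lies in $(0,(T+1)\lambda)$. So it contains one of the points $\lambda,2\lambda,\dots,T\lambda$. Set $z_j=1$ if $j\lambda$ lies in the core of a rising staircase, and $z_j=0$ otherwise. By the claim, the core of every staircase $X_b$ contains a point $j\lambda$ with $z_j=b$. The cores on strand $i$ are disjoint and appear from left to right in the order of the letters of $s_i$. Hence every $s_i$ is a subsequence of $z_1\cdots z_T$. ∎

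For the converse, we let all strands follow one sawtooth curve that spells the supersequence. A strand crosses the teeth it does not need by stretching a filler.

**Lemma 2.** *For a yes-instance, $QLL$ is realized by a polygon $P$ of width $W+3$, height $H+O^*(1)$ and area $O^*(d)$. The edge between the last two turns, called the* handle, *has length $1$ and is the only part of $P$ on the left side of its bounding box.*

*Proof.* Let $z_1\cdots z_T$ be a common supersequence.

*The sawtooth.* For $1\le j\le T$, let *slot* $j$ be the interval $[\,j(H+d)-H,\ j(H+d)\,]$. The slots have length $H$ and leave $T+1$ gaps of length $d$ in $[0,W]$. On slot $j$, let $f$ rise linearly from $0$ to $H$ if $z_j=1$, and fall linearly from $H$ to $0$ if $z_j=0$. Interpolate linearly between consecutive slots, and keep $f$ constant before the first slot and after the last. The slopes of $f$ lie in $\{0,\pm1,\pm c\}$, and $f$ is an integer at every integer.

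*One strand.* For $i<m$, fix an occurrence of $s_i$ as a subsequence of $z$. It assigns a slot to each staircase of strand $i$. Assign the intervals of $[0,W]$ before, between and after these slots to the fillers of the strand. For the ruler, divide $[0,W]$ equally among its $p$ fillers. In both cases each filler receives an interval whose length is a positive multiple of $d$.

Cut each interval into equal parts, one for each letter of its block. The parts have length $1$ for a staircase, and integer length at most $p$ for a filler. So the $k$-th letter of the profile receives a part $[x_{k-1},x_k]$, where $0=x_0<\dots<x_\ell=W$ are integers. Put $x_{\ell+1}=W+1$ and $g=cp+1$. For $0\le k\le\ell$, draw a horizontal edge over $[x_k,x_{k+1}]$ at height
$$y_k=\begin{cases}f(x_k)+g&\text{if $k\ge1$ and letter $k$ is a $U$ in a filler,}\\ f(x_k)&\text{otherwise,}\end{cases}$$
and join consecutive horizontal edges vertically.

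This strand has the required profile. For a staircase letter, $y_k-y_{k-1}=f(x_k)-f(x_{k-1})=\pm1$, with the correct sign. (Here we use that fillers end in $D$.) For a filler letter, $y_k-y_{k-1}$ is $f(x_k)-f(x_{k-1})$ plus $g$ for a $U$ and minus $g$ for a $D$. Its sign is correct because $|f(x_k)-f(x_{k-1})|\le cp<g$. Moreover, every point $(x,y)$ of the strand satisfies
$$|y-f(x)|\le g+cp<2g .$$

*The polygon.* Shift strand $i$ up by $4gi$. The strands are now disjoint and ordered from bottom to top. They meet the lines $x=0$ and $x=W+1$ only at their endpoints, so the north edges that join them can be drawn on these two lines.

Prolong strand 1 to $x=-2$ and strand $m$ to $x=-1$. From the end of strand $m$, go south until one unit above strand 1, go west to $x=-2$, and close the path with a unit edge. The result is a polygon $P$ that realizes $QLL$ and has the required handle. It lies in the band
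$$-2\le x\le W+1,\qquad f(x)\le y\le f(x)+4g(m+1).$$
Since $0\le f\le H$ and $4g(m+1)=O^*(1)$, the bounds on height and area follow. ∎

**Proof of part (a).** For a yes-instance, the bounding box of $P$ has area at most
$$(W+3)(H+O^*(1))=WH+O^*(d)\le WH+d^2 .$$
For a no-instance, note that every polygon realizing $QLL$ contains a drawing of $Q$. By Lemma 1, this drawing has width at least $W$ and height at least $H$, and it exceeds one of these bounds by more than $d$. As $W,H\ge d$, the bounding box has area greater than $WH+d^2$. ∎

## 4. Area and perimeter

The next lemma says that a path cannot leave a spiral without unwinding.

**Lemma 3.** *Let $e_0,e_1,e_2,\dots$ be the edges of a path whose first four turns are left turns. Suppose that all edges after $e_3$ have heading at least $3$, and that $|e_2|\le|e_0|$. Then all edges after $e_0$ lie in the rectangle with sides $e_1$ and $e_2$.*

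*Proof.* Rotate so that $e_0$ points east. Then $e_1$ is the right side of the rectangle, $e_2$ is its top side, and $e_0$ covers its bottom side. The edge $e_3$ runs down the left side and ends at a point $u$ above $e_0$. From $u$, the edge $e_4$, which has heading $4$, enters the interior.

```
            e2
      +------<------+
   e3 |             |
      u---> e4      ^ e1
      :             |
   ---------->------+
            e0
```

Suppose that the path meets the boundary of the rectangle again, for the first time at $v$. By simplicity, $v$ lies on the left side, strictly between $u$ and $e_0$. So the path arrives at $v$ on a westward edge, say of heading $\theta$.

The subpath from $u$ to $v$ and the northward segment $vu$ form a polygon. Its interior lies to the right of $vu$, so it is traversed clockwise. It turns right at both $v$ and $u$, so its net turn is $(\theta-4)-2=-4$. Thus $\theta=2$, contrary to the hypothesis. ∎

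**Proof of parts (b) and (c).** Let
$$S=Q\,L^K\,Q\,R^K\qquad\text{and}\qquad \Theta=K(W+H)+Kd/2 .$$
We prove two statements.

* For a no-instance, every polygon realizing $S$ has $\mathrm{perimeter}>\Theta$.
* For a yes-instance, some polygon realizing $S$ has $2\cdot\mathrm{area}+2\le\Theta$.

By (1), the instance is then a yes-instance if and only if the minimum perimeter is at most $\Theta$, and also if and only if the minimum area is at most $\Theta/2-1$.

*No-instances.* Take a polygon realizing $S$. Let $e_0,\dots,e_K$ be the edges of either of the runs $L^K$ and $R^K$. Thus $e_0$ is the last edge of one copy of $Q$, and $e_K$ is the first edge of the other. We claim that
$$|e_i|+\min\bigl(|e_{i-1}|,|e_{i+1}|\bigr)>W+H+d\qquad\text{for }6\le i\le K-6. \tag{4}$$

Reversing or reflecting a copy of $Q$ preserves (3), and also preserves the sum of its width and height. So we may reverse the traversal to ensure $|e_{i+1}|\le|e_{i-1}|$, and then reflect to ensure that the run turns left.

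Consider the path that starts with $e_{i-1}$ and continues through the rest of the run and the adjacent copy of $Q$. On this path, $e_K$ has heading $K-i+1\ge7$. By (3), every edge of the copy has heading at least $3$. By Lemma 3, the copy lies in a rectangle with sides $|e_i|$ and $|e_{i+1}|$. By Lemma 1, its width and height sum to more than $W+H+d$. This proves (4).

Apply (4) to the disjoint pairs $(e_i,e_{i+1})$ with $i=6,8,\dots,K-6$. Each of the two runs has $(K-10)/2$ such pairs, so
$$\mathrm{perimeter}\ \ge\ (K-10)(W+H+d)\ =\ K(W+H)+Kd-O^*(d)\ >\ \Theta .$$

*Yes-instances.* View the polygon $P$ of Lemma 2 as a union of grid cells. Attach to its handle a spiral corridor of width one, made of straight legs $0,\dots,K$. Leg $0$ consists of two cells and goes west. Each later leg turns left out of the last cell of the previous leg, and continues until it protrudes two cells beyond the bounding box of everything drawn before it. Because the previous leg also protruded by two cells, the new leg touches nothing else.

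Glue a rotated copy of $P$ by its handle to the tip of leg $K$. The line through the tip separates this copy from the rest, and both meet the line only in the tip. So the result is a simple polygon. Its counterclockwise boundary reads $Q$, then the $K$ outer corners of the corridor, then $Q$, then the $K$ inner corners. That is, it realizes $S$.

Each leg enlarges the bounding box by two units in one direction. So among legs $1,\dots,K$, the $K/2$ horizontal ones have at most $W+O^*(K)$ cells each, and the $K/2$ vertical ones have at most $H+O^*(K)$ cells each. Leg $0$ and the two copies of $P$ have total area $O^*(d)$. Since $K^2=d$,
$$2\cdot\mathrm{area}+2\ \le\ K(W+H)+O^*(d)\ \le\ \Theta .$$
This completes the proof of the theorem. ∎

## 5. Open paths

The companion result of [1] for open paths follows from the same construction.

**Corollary.** *It is NP-hard to decide whether a path with given turns fits in a given rectangle. This holds even if, up to rotation, every such path is at least as wide and as tall as the rectangle. Hence minimizing the bounding box of a path with given turns is NP-hard.*

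*Proof.* Replace the last two edges of $Q$ by an edge north, an edge west, and a zigzag south, west, south, east, south, west, … with $H+d$ south edges. The ruler and the next four edges form an $x$-monotone path with $W+3$ horizontal edges, and the zigzag is $y$-monotone. So every drawing has width at least $W+3$ and height at least $H+d$.

If a drawing attains both bounds, then the proof of Lemma 1, which uses only the strands, gives a common supersequence of length $T$. Conversely, for a yes-instance, the joined strands in the proof of Lemma 2 lie in $[0,W+1]\times[0,H+d)$. From the end of the ruler, go north to height $H+d$, go west to $x=-1$, and draw the zigzag with unit edges. This drawing attains both bounds. ∎

## Appendix: hardness of binary supersequence

For completeness we reprove the result of [5] by a reduction from Vertex Cover [7]. The idea of using strings with exactly two 1s is due to Middendorf [6].

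Take a graph on $\{1,\dots,n\}$ and a budget $k\le n$, and let $Z=0^{k+1}$. The strings are $s_0=1(ZZ1)^n$ and, for each edge $uv$ with $u<v$,
$$s_{uv}=Z^{2u-1}\,1\,Z^{2(v-u)-1}\,1\,Z^{2(n-v)+1}.$$
Put $T=|s_0|+k$, and call the $v$-th factor $ZZ$ of $s_0$ *block* $v$.

Given a vertex cover of size $k$, insert a 1 in the middle of block $v$ for every $v$ in the cover. The resulting string has length $T$ and contains every $s_{uv}$. If $u$ is in the cover, use the 1s that follow $2u-1$ and $2v-2$ copies of $Z$. If $v$ is in the cover, use those that follow $2u$ and $2v-1$ copies.

Conversely, a common supersequence of length $T$ arises from $s_0$ by inserting $k$ letters. We claim that the at most $k$ blocks that receive a 1 form a vertex cover. Suppose that, for some edge $uv$ with $u<v$, neither block $u$ nor block $v$ receives a 1. Fewer than $(2u-1)(k+1)$ zeros precede block $u$, so the first 1 of $s_{uv}$ is matched after block $u$. Symmetrically, its second 1 is matched before block $v$. But at most $2(v-u-1)(k+1)+k$ zeros lie between these blocks, which is one fewer than $s_{uv}$ needs. ∎
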